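# All the Integrable Coalescences of the Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equations that can be reached from a Painlevé equation by a limiting procedure, allowing any birational substitution that depends meromorphically on the small parameter. Every limit is equivalent to a Painlevé equation or to an autonomous one. The autonomous limits fall into eleven inequivalent types, and we find exactly which types each equation reaches. We also settle the five equations of Gambier's list that contain arbitrary functions: three are always limits, and the other two are limits precisely for soliton potentials.

## 1 Introduction

Painlevé and Gambier classified the equations $w''=R(z,w,w')$, rational in $w$ and $w'$, that have no movable critical points. Ince [8, Ch. XIV] lists fifty normal forms. We write $I_n$ for the $n$-th of them and $P_I,\dots,P_{VI}$ for the Painlevé equations.

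Gambier [5] singled out 24 forms from which the others follow by birational transformations. They are the six Painlevé equations, six elliptic equations ($I_3,I_8,I_{12},I_{30},I_{38},I_{49}$), seven equations without parameters ($I_1,I_2,I_7,I_{11},I_{29},I_{32},I_{37}$), and five with arbitrary functions ($I_5,I_6,I_{14},I_{24},I_{27}$).

The coalescence cascade from $P_{VI}$ to $P_I$ is due to Painlevé [13]. It was refined by Sakai [15], by Ohyama and Okumura [12], and by Gamayun, Iorgov and Lisovyy [4]. The autonomous equations were related to rational elliptic surfaces by Sakai [16]; see also [9]. Casale and Davy [3] showed that the Galois groupoid can only shrink under specialization.

The closest work is that of Alves [1]. It joins 19 of Gambier's equations by explicit limits and asserts, without proof, that the five with arbitrary functions cannot be obtained. It does not decide whether other limits or other arrows exist, and we know of no work that does so for the integrable equations.

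The goal of this paper is to find all the integrable limits. Theorem 1 lists them and gives a necessary and sufficient condition for each arrow. Theorem 2 treats the five remaining equations. The assertion of [1] turns out to hold for Möbius substitutions, apart from a few special members, and to fail for birational ones. Arrows between two Painlevé equations are the classical subject and are not re-examined here.

## 2 The traditional equations and their limits

All statements are local in $z$, and the disc on which $z$ varies may be replaced by any smaller disc. Let $\mathcal M$ be the field of meromorphic functions on this disc. Let $\mathcal K$ be the field of meromorphic functions of $(z,\epsilon)$ on its product with a small disc around $\epsilon=0$.

A *system* is a pair $u'=f$, $v'=g$ with $f,g\in\mathcal M(u,v)$. A second-order equation is a system for $(w,w')$. Two systems are *equivalent* if they are related by a change of the independent variable and a birational change of $(u,v)$ with coefficients in $\mathcal M$. As in Ince's reduction to normal form, these coefficients may involve solutions of linear differential equations. A system is *trivial* if it is equivalent to $I_1$, $w''=0$, or equivalently to $u'=v'=0$.

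The equations we start from have the form
$$Pw''=\tfrac12P_w\,w'^2+P_z\,w'+S,\tag{1}$$
where $P\ne0$ and $S$ are polynomials in $w$ of degrees at most 4 and 6. This form is preserved by changes of $z$ and by $z$-dependent Möbius transformations:

- $Z=\phi(z)$ gives the pair $(\phi'P,\ \phi'^3S)$;
- $w=1/x$ gives $(x^4P(1/x),\ -x^6S(1/x))$;
- $w=A+\rho x$ gives $\rho^{-2}P(A+\rho x)$ and a new $S$ of degree at most 6.

Thus $P$ behaves as a binary quartic, and we count its roots at infinity. The divergence of (1) is the total derivative of $\log P$, so the flow preserves the 2-form $dw\wedge dw'/P$.

Put $C=S/P$ and $t=t_0+\hbar z$. The standard equations are the following.

| type | $P$ | $C$ | $\hbar\neq0$ | $\hbar=0$ |
|---|---|---|---|---|
| $D_4$ | $\frac{w(w-1)(w-t)}{t(t-1)}$ | $\frac{P}{t(t-1)}\left(a+\frac{bt}{w^2}+\frac{c(t-1)}{(w-1)^2}+\frac{d\,t(t-1)}{(w-t)^2}\right)$ | $P_{VI}$ | $I_{49}$ |
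| $D_5$ | $w^2-1$ | $P\left(ae^{2\hbar z}w+be^{\hbar z}+\frac{c}{(w-1)^2}+\frac{d}{(w+1)^2}\right)$, $a\ne0$ | $P_V$ | $I_{38}$ |
| $D_6,D_7,D_8$ | $w^2$ | $ae^{2\hbar z}w^3+be^{\hbar z}w^2+ce^{\hbar z}+de^{2\hbar z}/w$ | $P_{III}$ | $I_{12}$ |
| $E_6$ | $w$ | $\frac32w^3+4tw^2+2(t^2-a)w+b/w$ | $P_{IV}$ | $I_{30}$ |
| $E_7$ | $1$ | $2w^3+tw+a$ | $P_{II}$ | $I_8$ |
| $E_8$ | $1$ | $6w^2+t$ | $P_I$ | $I_2,I_3$ |

The third row has type $D_6$ if $ad\ne0$, type $D_7$ if $d=0$ and $ac\ne0$, and type $D_8$ if $a=d=0$ and $bc\neq0$. For $\hbar\ne0$, the usual Painlevé equation is obtained by taking $Z$ proportional to $t$ or $e^{\hbar z}$ and applying a constant Möbius map. The case $a=0$, $b\hbar\ne0$ of the second row and the equations $I_{20}$, $I_{34}$ are equivalent to $P_{III}(D_6)$ and $P_{II}$ [12], so we count them as Painlevé equations.

We add three *elementary* types, named after Ince's equations. The type $I_{37}$ is represented by $(\log w)''=w$, the type $I_{11}$ by $(\log w)''=0$, and the type $I_1$ by $w''=0$.

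By an *autonomous equation* we mean (1) with $P$ independent of $z$ and $2S=PN_w-NP_w$, for a constant polynomial $N$ of degree at most 4. It has a first integral $h$, given by
$$w'^2=hP(w)+N(w).\tag{2}$$
Section 3 assigns one of the eleven types to each such equation.

**Definition.** A *family of type $\tau$* is a Painlevé equation in its usual form, or one of the standard autonomous equations above, whose parameters are meromorphic in $\epsilon$ and whose type is $\tau$ for small $\epsilon\ne0$. Denote its variables by $Z,W$. Substitute $Z=\phi(z,\epsilon)\in\mathcal K$ with $\phi_z\ne0$, and make any birational change $(W,W')\leftrightarrow(u,v)$ with coefficients in $\mathcal K$. If the resulting system has no pole along $\epsilon=0$, its value at $\epsilon=0$ is a *limit* of the family.

The substitution itself need not have a limit. A system equivalent to a limit is again a limit.

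Write $\sigma\le\tau$ if $\sigma=\tau$ or if a path leads from $\tau$ to $\sigma$ in the diagram
$$\begin{array}{ccccccccccccc}
D_4&\to&D_5&\to&D_6&\to&D_7&\to&D_8&\to&I_{37}&\to&I_{11}\\
&&\downarrow&&\downarrow&&\downarrow&&&&&&\downarrow\\
&&E_6&\to&E_7&\to&E_8&&&\longrightarrow&&&I_1
\end{array}$$

**Theorem 1.**

(a) *Every limit is equivalent to a Painlevé equation or to an autonomous equation (2). Only the second case occurs for an autonomous family.*

(b) *An autonomous equation of type $\sigma$ is a limit of a Painlevé family of type $\tau$ if and only if $\sigma\le\tau$. The same holds for autonomous families of type $\tau$.*

We use two known facts about the Painlevé equations, valid for all values of the parameters. Their solutions are meromorphic on every disc that avoids the fixed singular points [7]. They have no nonconstant first integral in $\mathcal M(w,w')$, because they have only finitely many invariant algebraic curves over any differential field [11, 17].

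## 3 Autonomous Painlevé equations

### 3.1 The eleven types

Let $g_2(h)$ and $g_3(h)$ be the classical invariants of the quartic $hP+N$, and let $\Delta=g_2^3-27g_3^2$. We have $\deg g_2\le2$ and $\deg g_3\le3$. Both inequalities are strict exactly when $P$ has a root of multiplicity at least three.

If $\Delta\not\equiv0$ we call (2) *elliptic*. Its type is $E_{10-\deg\Delta}$ if $P$ has such a root, and $D_{10-\deg\Delta}$ otherwise.

A constant Möbius map brings $P$, up to a factor, to one of five shapes. Write $N=\sum n_kw^k$. In each row below, the first nonzero entry is the leading term of $\Delta$ up to a nonzero factor, and it determines the type.

| $P$ | leading term of $\Delta$ | type |
|---|---|---|
| four simple roots | $h^6$ | $D_4$ |
| $w^2-1$ | $n_4h^5$; $\ n_3^2h^4$ | $D_5$; $D_6$ |
| $w^2$ | $n_4n_0h^4$; $\ (n_4n_1^2+n_3^2n_0)h^3$; $\ n_3^2n_1^2h^2$ | $D_6$; $D_7$; $D_8$ |
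| $w$ | $n_4^2h^4$; $\ n_3^3h^3$ | $E_6$; $E_7$ |
| $1$ | $n_4^3h^3$; $\ n_3^4h^2$ | $E_7$; $E_8$ |

If all the entries of a row vanish, then $\deg N\le2$, after $w\to1/w$ if necessary in the third row. There are three possibilities.

- If $P=w$ or $P=1$, then $w''=n_2w+(hP_w+n_1)/2$. The flow is birational, so the equation is trivial. Its type is $I_1$.
- If $P=w^2$ and $N$ is proportional to $P$, the equation is $I_{11}$.
- Otherwise shift $h$ so that $n_2=0$. Then (2) is a smooth conic, with a $\mathbb C(h)$-point above a root of $P$, so it is a projective line over $\mathbb C(h)$. The flow has two fixed points, with exponents $\pm\sqrt h$. Completing the square in the resulting Riccati equation gives $y'=h/4-y^2$. These equations are therefore all equivalent. They include $I_{37}$ and $(\log w)''=w$, and their type is $I_{37}$.

### 3.2 The types are inequivalent

It is convenient to treat at the same time the systems
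$$h'=0,\qquad y'=h+V(z)-y^2,\tag{3}$$
$$h'=0,\qquad w'=q(z)w^2+hw-r(z).\tag{4}$$
The type $I_{37}$ is equivalent to (3) with $V=0$, and $I_{11}$ is (4) with $q=r=0$.

**Lemma 1.** *For an elliptic equation (2), and for (3) and (4), the field of rational first integrals is $\mathbb C(h)$. None of them is trivial, and no two of these three kinds are equivalent. An equivalence between two systems (3) acts on $h$ by an affine map.*

*Proof.* A first integral that is not constant on the generic curve $h=\mathrm{const}$ would give, through its level sets, infinitely many solutions algebraic over $\mathcal M(h)$. We show that there are at most two.

At $h=\infty$, dominant balance leaves exactly two formal Puiseux solutions of each Riccati equation, the later terms being fixed recursively. They are $y=\pm h^{1/2}+\cdots$ for (3), and $w=r/h+\cdots$, $1/w=-q/h+\cdots$ for (4).

In the elliptic case there is no algebraic solution. The values of a solution at $z_0+s$ and $z_0$ differ, in the group law, by the point $(\wp(s),\wp'(s))$. This point is meromorphic in $h\in\mathbb C$, so it is rational in $h$ if it is algebraic. Varying $s$ would give uncountably many sections of a rational elliptic surface. But these sections are $(-1)$-curves, and so form a countable set.

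An equivalence therefore acts on $h$ by a constant Möbius map and identifies the generic curves. The genus separates the elliptic equations from (3) and (4). Both Riccati equations have formal Laurent solutions at every finite value of $h$, by holomorphic dependence on $h$. Equation (4) also has them at $h=\infty$, while (3) has none there. This proves the remaining statements. ∎

**Lemma 2.** *Equations (2) of different types are inequivalent. Each of them is equivalent to a standard autonomous equation of its own type.*

*Proof.* By Lemma 1 and Section 3.1, only the elliptic case remains. The curve (2) has a $\mathbb C(h)$-point above a root of $P$. It is therefore isomorphic to $y^2=4x^3-g_2x-g_3$, with flow $x'=y$ [18, §20.6]. So $(g_2,g_3)$ determines the equation up to equivalence.

Conversely, an equivalence is a family of isomorphisms between the generic curves, parametrized by $z$. There are only countably many such isomorphisms, so the family is constant. The change of $z$ then has constant derivative $\kappa$, and
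$$\tilde g_2(\tilde h)=\kappa^{-4}g_2(h),\qquad \tilde g_3(\tilde h)=\kappa^{-6}g_3(h).$$
Since $\Delta$ is a nonconstant polynomial, $\tilde h$ is affine in $h$. Hence the degrees, and the type, are preserved.

Constant Möbius maps and rescalings of $z$ give the standard form, except for type $D_6$ with $P=w^2-1$ and type $E_7$ with $P=w$. For these two we compare invariants.

A pair of type $D_6$ can be normalized to $g_2=3h^2+k_1$, $g_3=-h^3+k_2h+k_3$. The quartic $a_0w^4+4a_1w^3+6hw^2+4a_3w+a_4$ has
$$k_1=a_0a_4-4a_1a_3,\qquad k_2=a_0a_4+2a_1a_3,\qquad k_3=-a_0a_3^2-a_1^2a_4 .$$
Type $D_6$ means $k_1+2k_2\ne0$, and these equations are then solvable.

A pair of type $E_7$ has $\deg g_2=1$ and $\deg g_3\le1$. Up to an affine change of $h$, it equals $(h+3a_2^2,\ a_2h-a_2^3-a_3^2)$, which is the pair of $w^4+6a_2w^2+4a_3w+h$. ∎

## 4 Reduction to affine substitutions

We use the Painlevé Property in a local form, which is invariant under equivalence. It requires that there be a proper analytic subset of $(z,u,v)$-space such that any solution continued along a closed path, with its graph avoiding this subset, returns to its initial value.

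Every limit has this property, by Painlevé's $\alpha$-lemma. Indeed, shrink the disc so that $\phi(z,\epsilon)$ avoids the fixed singular points for all small $\epsilon\ne0$. The solutions are then meromorphic on the disc, so the return maps are the identity for generic $\epsilon$. Away from the denominators of the system these maps are holomorphic in $\epsilon$. Hence they are the identity at $\epsilon=0$ too.

**Proposition 3.** *Every limit is either trivial or equivalent to a limit obtained by a substitution $W=A(z,\epsilon)+\epsilon^nx$ with $A\in\mathcal K$. In the second case, the limiting equation for $x$ has the form (1).*

*Proof.* Let $F_0=\mathcal M(u,v)$. Expansion in $\epsilon$ embeds the field $\mathcal K(W,W')=\mathcal K(u,v)$ in $F_0((\epsilon))$. Put $|X|=2^{-\operatorname{ord}X}$, and write $\bar X$ for the constant term when $|X|\le1$. Since the system has a limit, its total derivative satisfies
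$$|X'|\le|X|\qquad\text{for all }X\in F_0((\epsilon)),\tag{5}$$
and it induces the limiting system on constant terms.

Take the first coefficient in the expansion of $W$ that depends on $(u,v)$. This gives
$$W=A+\epsilon^nx,\qquad |x|=1,\qquad \bar x\notin\mathcal M,\tag{6}$$
where $A\in\mathcal M[\epsilon,\epsilon^{-1}]$ contains only powers below $\epsilon^n$. As $\bar x$ is transcendental over $\mathcal M$, the norm of a polynomial in $x$ over $\mathcal K$ is the largest norm of its coefficients. The function $x$ satisfies an equation (1) over $\mathcal K$. Multiply this equation by a power of $\epsilon$ so that $|P|=1$.

*Case 1: $\bar x$ and $\bar x'$ are algebraically independent over $\mathcal M$.* The same rule then gives the norm of polynomials in $x,x'$. Writing $u$ and $v$ as quotients of such polynomials shows that $F_0=\mathcal M(\bar x,\bar x')$. By (1) and (5) we have $|S|\le1$. So the equation for $x$ has a limit of the form (1), and it is equivalent to the given limit.

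*Case 2: $\bar x'$ is algebraic over $\mathcal M(\bar x)$.* We show that the limit is trivial. The first step follows the idea of the ruled residue theorem [10].

Let $F$ be the algebraic closure of $\mathcal M(\bar x)$ in $F_0$. It is stable under the limiting derivation. By Lüroth's theorem for subfields of transcendence degree one, $F=\mathcal M(\gamma)$, so $\bar x=R(\gamma)$ with $R$ rational. Hensel's lemma gives $\Gamma\in F_0((\epsilon))$ with $\bar\Gamma=\gamma$ and $R(\Gamma)=x$.

The complete subfield $L=\mathcal M(\Gamma)((\epsilon))$ contains $\mathcal K(x)$ and has residue field $F$. It does not contain $x'$, since otherwise it would contain $u$ and $v$. Subtracting terms of $L$ one at a time, we must therefore reach
$$x'=B+\epsilon^my,\qquad B\in L,\qquad |y|=1,\qquad \bar y\notin F .$$
The element $\bar y$ is transcendental over $F$, and $u,v\in L(y)$. As in Case 1, this gives $F_0=\mathcal M(\gamma,\bar y)$.

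Now take differentials with $z$ and $\epsilon$ fixed. The invariant 2-form is
$$\frac{dx\wedge dx'}{P(x)}=\epsilon^m\,\frac{R_\gamma(\Gamma)}{P(x)}\,d\Gamma\wedge dy .$$
Its leading coefficient is $\mu\,d\gamma\wedge d\bar y$ with $0\ne\mu\in F$, and the limiting flow preserves it. The limit thus has the form
$$\gamma'=f_1(z,\gamma),\qquad \bar y'=g_1(z,\gamma,\bar y),\qquad \frac{\mu'}{\mu}+\frac{\partial f_1}{\partial\gamma}+\frac{\partial g_1}{\partial\bar y}=0 .$$
In particular $g_1$ is affine in $\bar y$.

The Painlevé Property forces the equation for $\gamma$ to be a Riccati equation. After a Möbius change of $\gamma$ we may assume $\gamma'=0$. With the transformed $\mu$, the function $\xi=\mu\bar y$ then satisfies $\xi'=G(z,\gamma)$ for some $G\in\mathcal M(\gamma)$.

Expand $G$ in partial fractions in $\gamma$. The polynomial part and the terms with constant poles can be integrated in $z$ term by term. Higher-order moving poles are lowered by integration by parts. Hence
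$$G=\partial_zH+\sum_i\frac{r_i(z)}{\gamma-e_i(z)},$$
with $H\in\mathcal M(\gamma)$ and distinct nonconstant $e_i$. If some $r_i\ne0$, then $\xi$ has a logarithm at the movable point where $e_i(z)=\gamma$. This is excluded, so $\gamma$ and $\xi-H$ are first integrals. They generate $F_0$ over $\mathcal M$, and the limit is trivial. ∎

## 5 The limiting equations

The next statement belongs to the Painlevé–Gambier classification [8, Ch. XIV]. We give the computation in the form we need.

**Proposition 4.** *An equation (1) with the Painlevé Property is brought, by a Möbius transformation and a change of $z$, to a Painlevé equation or to an autonomous equation (2).*

*Proof.* We may take $P$ to be $\lambda(z)w(w-1)(w-t(z))$, $w^2-1$, $w^2$, $w$ or $1$. The $\alpha$-method shows that $C$ has only simple poles and is $O(w^3)$ at infinity. Put $U=C/P$. There are two local conditions.

(i) *At a simple root of $P$ that does not depend on $z$, the form $U\,dw$ has no residue and $S/P_w^3$ is constant.*

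To see this, let $P=p_1w+p_2w^2+\cdots$ and $S=s_0+s_1w+\cdots$. At $w=0$, equation (1) and its derivative give
$$w'^2=-2s_0/p_1,\qquad \tfrac32p_1'w'^2+p_2w'^3+s_0'+s_1w'=0 .$$
If $s_0\ne0$, the two signs of $w'$ give the two conditions. If $s_0=0$ and $s_1\ne0$, the $\alpha$-method leads to $w''=w'^2/(2w)+1$, which has movable branch points.

(ii) *Let $P=w^2$ or $w^2-1$, and let $U=\alpha w+\beta+\nu/w+\cdots$ at infinity. If $\alpha\ne0$, then $\frac12(\log\alpha)''+\nu=0$ and $\beta^2/\alpha$ is constant. If $\alpha=0$ and $\beta\neq0$, then $(\log\beta)''+\nu=0$.*

Here put $w=E$ or $w=E+1/(4E)$, respectively. Then $(\log E)''=\alpha E^2+\beta E+\nu+O(1/E)$. Inserting $\sqrt\alpha E=\pm(z-z_0)^{-1}+\cdots$ gives the resonance condition
$$\pm(\beta/\sqrt\alpha)'+\nu+\tfrac12(\log\alpha)''=0 .$$
If $\alpha=0$, insert $\beta E=2(z-z_0)^{-2}+\cdots$ instead.

We now go through the five shapes.

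*Four simple roots.* If $t$ is constant, take $\lambda=1$. Then (i) gives an autonomous equation. Otherwise take $t=z$. By (i) at $0,1,\infty$, the form $U\,dw$ has no residue at $w=z$ either. Passing to the variable $w-z$ adds $P_z+P_w/2$ to $S$. This adds the residue $-\left(1/(\lambda z(z-1))\right)'$, which must vanish. So $\lambda z(z-1)$ is constant, and the four constants in (i) give $P_{VI}$.

*$P=w^2-1$.* By (i), $U=\alpha w+\beta+c/(w-1)^2+d/(w+1)^2$ with $c,d$ constant. So $\nu=0$, and (ii) gives $\alpha=ae^{2\hbar z}$, $\beta=be^{\hbar z}$. This is the standard equation of type $D_5$, with $a=0$ allowed.

*$P=w^2$.* A substitution $w\to\rho(z)w$ removes $\nu$. Applying (ii) at $\infty$ and at $0$ gives
$$C=ae^{2kz}w^3+be^{kz}w^2+ce^{lz}+de^{2lz}/w .$$
Multiplying $w$ by an exponential makes $k=l$. If $a=b=0$ or $c=d=0$, it makes the equation autonomous.

*$P=w$.* By (i), $C=c_3w^3+c_2w^2+c_1w+b/w$ with $b$ constant. Use $w\to\rho(z)w$ together with the change of $z$ that preserves $P$. This brings $(c_3,c_2,c_1)$ to $\left(\frac32,4t(z),2t(z)^2-2a(z)\right)$, to $(0,4,2t(z))$, or to $(0,0,0)$. The classical resonance conditions are $t''=a'=0$. They give $P_{IV}$, $I_{20}$, $I_{34}$ or an autonomous equation.

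*$P=1$.* An affine substitution and a change of $z$ bring $C$ to $2w^3+t(z)w+a(z)$, to $6w^2+t(z)$, or to $0$. The classical conditions are again $t''=a'=0$. ∎

*Proof of Theorem 1(a).* The first assertion follows from Propositions 3 and 4.

For an autonomous family, expand its first integral as in (6), so that $h=A+\epsilon^nk$. Then $A'=-\epsilon^nk'$. The left side contains only powers below $\epsilon^n$, and by (5) the right side contains none of these. Hence $\bar k$ is a nonconstant first integral of the limit, which therefore is not equivalent to a Painlevé equation. ∎

## 6 Coalescence cascade to the autonomous equations

We now prove Theorem 1(b).

### 6.1 The arrows exist

The equation $I_1$ is a limit of any equation, by the substitution $Z=Z_0+\epsilon z$, $W=W_0+\epsilon x$ at a regular point.

Let $\sigma\le\tau$ with $\sigma\ne I_1$. By Lemma 2 we may take the target in standard form, given by a pair $(P,N)$. We deform it to a pair of type $\tau$. Nothing is needed if $\sigma=\tau$. Otherwise the table of Section 3.1 shows that the following deformations work, where $P_1$ and $N_1$ are generic.

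| $\tau$ | deformation |
|---|---|
| $D_4$ | $(P+\epsilon P_1,\ N)$ |
| $D_5$ | $(P+\epsilon(w^2-1),\ N+\epsilon w^4)$ |
| $D_6,D_7,D_8,I_{37}$, when $P=w^2$ | add to $N$ the missing monomials, multiplied by $\epsilon$ |
| $D_6$, when $P=1$ | $((1+\epsilon w)^2,\ N+\epsilon N_1)$, $\deg N_1=4$ |
| $D_7$, when $P=1$ | $((1+\epsilon w)^2,\ N+\epsilon N_1)$, $\deg N_1=3$ |
| $E_6$ | $(P+\epsilon w,\ N+\epsilon w^4)$ |
| $E_7$ | $(P,\ N+\epsilon w^4)$ |

For $\epsilon\neq0$, a Möbius map and a rescaling of $z$ turn the deformed equation into the standard one of type $\tau$ with $\hbar=0$. Their coefficients are independent of $z$ and algebraic in $\epsilon$. They become meromorphic once $\epsilon$ is replaced by a power of itself. This gives the arrow from the autonomous family.

For the Painlevé family, replace $\hbar=0$ by $\hbar=\epsilon^M$ and undo the same substitution. The polynomials $P,S$ change by $O(\epsilon^{M-M_0})$, where $M_0$ does not depend on $M$. For $M>M_0$ the limit is unchanged.

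### 6.2 There are no other arrows

Suppose that an autonomous equation of type $\sigma\ne I_1$ is a limit of a family of type $\tau$. By Proposition 3 it is equivalent to the limit $(\bar P,\bar S)$ of the equation for $x$ in (6). This limit has a first integral. By Proposition 4 and Lemma 2, a Möbius transformation and a change of $z$ turn it into an autonomous equation of type $\sigma$.

Möbius transformations preserve the multiplicities of the roots of the quartic, and in a limit roots can only merge. We compare with the table of Section 3.1.

- For $\tau=D_4$ there is nothing to prove.
- For $\tau=D_5$, the quartic $\bar P$ has a multiple root, so $\sigma\neq D_4$.
- For $\tau=E_6$, it has a root of multiplicity at least three, so $\sigma\le E_6$.
- For $\tau=E_7,E_8,I_1$, it is independent of $x$, and $\bar S$ has degree at most $3,2,1$, respectively. The normalizing transformation is affine, so $\sigma\le\tau$.

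There remain $\tau=D_6,D_7,D_8,I_{37},I_{11}$. In the variable $z$ these families read
$$\mathcal D\log W=\sum_{j\in J}c_jW^j,\qquad \mathcal D=\frac{d^2}{dz^2}-\frac{\lambda'}{\lambda}\frac d{dz},$$
with $\lambda,c_j\in\mathcal K$. The set $J$ is $\{\pm1,\pm2\}$, $\{\pm1,2\}$, $\{\pm1\}$, $\{1\}$ or $\emptyset$, respectively. Let $\ell$ be its number of elements.

If $A=0$ in (6), the limit has the same form, with no exponents outside $J$. The normalizing transformation is $x\to\rho x^{\pm1}$, and the third row of the table gives $\sigma\le\tau$.

If $A\ne0$, then $W=A(1+\eta x)$ with $\eta=\epsilon^n/A$ and $|\eta|<1$. Put $b_j=c_jA^j$ and $B_m=\sum_j\binom jm b_j$. The equation becomes
$$\frac1\eta\,\mathcal D\log(1+\eta x)=\frac{B_0-\mathcal D\log A}{\eta}+\sum_{m\ge1}\eta^{m-1}B_mx^m.\tag{7}$$
By (5), the left side has norm at most 1. Its constant term is $\bar x''$ plus a linear combination of $\bar x'$ and $\bar x$. So every coefficient on the right has norm at most 1. Since $|\mathcal D\log A|\le1$, we obtain
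$$|B_0|\le1,\qquad |B_m|\le|\eta|^{1-m}\quad(m\ge1).$$

The constant matrix $\binom jm$, with $j\in J$ and $0\le m<\ell$, is invertible by Vandermonde's formula. Therefore $|b_j|\le\max(1,|\eta|^{2-\ell})$. It follows that the coefficient of $x^m$ in (7) tends to zero whenever $m\ge\max(\ell,2)$.

So $\bar P$ is independent of $x$, and $\bar S$ is at most cubic for $D_6$, at most quadratic for $D_7$, and linear in the other three cases. This gives $\sigma\le E_7$ for $D_6$, $\sigma\le E_8$ for $D_7$, and only trivial limits otherwise. Theorem 1 is proved. ∎

## 7 Degeneracy to parameterless equations

Each of the seven parameterless equations has the form (2). Theorem 1 gives the complete list of Painlevé equations from which it can be reached.

| equation | $(P,N)$ | type | is a limit exactly of |
|---|---|---|---|
| $I_{37}$ | $(w(w-1)^2,\ 0)$ | $I_{37}$ | $P_{VI}$, $P_V$, all three $P_{III}$ |
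| $I_{11}$ | $(w^2,\ 0)$ | $I_{11}$ | $P_{VI}$, $P_V$, all three $P_{III}$ |
| $I_{29}$ | $(w,\ w^4)$ | $E_6$ | $P_{VI}$, $P_V$, $P_{IV}$ |
| $I_7$ | $(1,\ w^4)$ | $E_7$ | $P_{VI}$, $P_V$, $P_{IV}$, $P_{III}(D_6)$, $P_{II}$ |
| $I_2$ | $(1,\ 4w^3)$ | $E_8$ | all except $P_{III}(D_8)$ |
| $I_{32}$, $I_1$ | $(w,\ 1)$, $(1,\ 0)$ | $I_1$ | all |

In particular, $P_{IV}$, $P_{II}$ and $P_I$ never reach $w''=w'^2/w$, and $P_{III}(D_8)$ never reaches $w''=6w^2$.

## 8 Riccati equations and arbitrary functions

The first two equations with arbitrary functions that we consider are
$$I_5:\ \ w''=-2ww'+qw'+q'w,\qquad\quad I_{14}:\ \ w''=\frac{w'^2}{w}+\Big(qw+\frac rw\Big)w'+q'w^2-r'.$$
One integration turns $I_5$ into (3), with $y=w-q/2$ and $V=q^2/4-q'/2$. It turns $I_{14}$ into (4). The substitutions $y=\psi'/\psi$ and $w=\psi_1/\psi_2$ then give the Schrödinger and Zakharov–Shabat problems
$$\psi''=(h+V)\psi,\qquad\quad \begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}'=\begin{pmatrix}h/2&-r\\-q&-h/2\end{pmatrix}\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}.\tag{8}$$

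The other three come from Gambier's coupled Riccati equations [5, 6, 14],
$$y'=-y^2+by+c,\qquad w'=aw^2+nyw+\delta,\tag{9}$$
by eliminating $y$. Here $a,b,c$ are functions of $z$, and $n$ is a nonzero integer. We obtain $I_6$ for $n=1$, $a=-1$, $c=\delta=0$. We obtain $I_{24}$ for $b=c=\delta=0$. We obtain $I_{27}$ for $\delta=1$, under the condition that ensures the Painlevé Property.

**Theorem 2.**

(a) *The equations $I_6$, $I_{24}$ and $I_{27}$ are trivial for every choice of their arbitrary functions. Hence they are limits of every Painlevé equation.*

(b) *$I_5$ is a limit if and only if, for some constant $h_0$, the first equation (8) with $h=h_0+k^2$ has a solution $e^{kz}\Pi(z,k)$, where $\Pi$ is a nonzero polynomial in $k$. It is then equivalent to $I_{37}$.*

(c) *$I_{14}$ is a limit if and only if the second equation (8) has a fundamental matrix $\Pi(z,h)\operatorname{diag}(e^{hz/2},e^{-hz/2})$, where $\Pi$ is polynomial in $h$. It is then equivalent to $I_{11}$.*

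By Theorem 1, the limits in (b) and (c) come from $P_{VI}$, $P_V$ and all three $P_{III}$, and from no other Painlevé equation.

*Proof of (a).* Let $\eta_1,\eta_2$ be independent solutions of $\eta''=b\eta'+c\eta$. Shrink the disc so that the coefficients are holomorphic, $\eta_2$ has no zeros, and $e=-\eta_1/\eta_2$ is injective. The first equation (9) has the general solution
$$y=\frac{\eta_2'}{\eta_2}+\frac{e'}{e-\gamma},\qquad\gamma\in\mathbb P^1 .$$
The second is linearized by $w=\xi_1/\xi_2$, where $\xi_1'=ny\xi_1+\delta\xi_2$ and $\xi_2'=-a\xi_1$.

For each $\gamma$, this linear system has at most one singular point in the disc. It is a simple pole at $e^{-1}(\gamma)$, with exponents $n$ and $0$, so its monodromy is unipotent. By the Painlevé Property the monodromy is also scalar, and hence it is the identity.

The transfer matrix $\Psi(z,\gamma)$ from a fixed point $z_0$ to $z$ is therefore single-valued. It is holomorphic for all $\gamma\in\mathbb P^1$ other than $e(z)$ and $e(z_0)$. Since the pole is simple, Gronwall's inequality gives polynomial growth at these two values. So $\Psi$ is rational in $\gamma$, with coefficients in $\mathcal M$. The first integrals $\gamma$ and $\Psi^{-1}\cdot w$, where $\Psi^{-1}$ acts by Möbius transformations, generate $\mathcal M(y,w)$. Thus (9) is trivial.

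*Proof of (b).* Suppose that $I_5$ is a limit. It has a first integral, so by Theorem 1 it is equivalent to an autonomous equation. By Lemma 1 this equation has type $I_{37}$, and the equivalence is affine in $h$.

The equation $y'=h-y^2$ has the solution $\sqrt h$. Hence, for some $h_0$, equation (3) has a solution $y\in\mathcal M(k)$ with $k^2=h-h_0$. Write $y=\Pi_1/\Pi_0$ with coprime polynomials in $k$. Then
$$\Pi_0'-\Pi_1=\Lambda\Pi_0,\qquad \Pi_1'-(h+V)\Pi_0=\Lambda\Pi_1$$
for some rational $\Lambda$, and coprimality makes $\Lambda$ a polynomial in $k$. Since $y=\pm k+O(1/k)$, we have $\Lambda=\mp k+\Lambda_0(z)$. So $e^{-\int\Lambda\,dz}\,\Pi_0$ is the required solution, after $k\to-k$ if necessary.

Conversely, write $\Pi=G_0+kG_1$ with $G_0,G_1\in\mathcal M[h]$. The map $\chi\mapsto G_0\chi+G_1\chi'$ sends the solutions $e^{\pm kz}$ of $\chi''=(h-h_0)\chi$ to $e^{\pm kz}\Pi(z,\pm k)$. These two functions are independent, as the top term in $k$ of their Wronskian shows. The map is therefore an invertible gauge transformation over $\mathcal M(h)$, and $I_5$ is equivalent to $I_{37}$.

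*Proof of (c).* If $I_{14}$ is a limit, Theorem 1 and Lemma 1 show that it is equivalent to $w'=hw$. The latter has the solutions $0$ and $\infty$. So (4) has two distinct solutions in $\mathcal M(h)\cup\{\infty\}$.

As in (b), each of them gives a solution of (8) equal to $e^{\pm hz/2}$ times a vector polynomial in $h$. The determinant of these two solutions is nonzero and independent of $z$, so the signs are opposite. Conversely, the Möbius transformation defined by $\Pi$ carries $w'=hw$ to (4). ∎

The potentials in (b) are Bargmann's [2], that is, the multisoliton potentials and their degenerations. Write $\Pi=k^m+\pi_1k^{m-1}+\dots+\pi_m$ and set $\pi_{m+1}=0$. Then
$$h_0+V=2\pi_1',\qquad \pi_j''+2\pi_{j+1}'=2\pi_1'\pi_j\quad(1\le j\le m).$$
For each $m$ they depend on finitely many constants, so $I_5$ with a general function $q$ is not a limit. The choice $q=2/z$ does give a limit, with $V=2/z^2$ and $\Pi=k-1/z$.

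For $I_{14}$, take $q=1$ and $r=-1$. The two formal solutions of (4) at $h=\infty$ are $\left(-h\pm\sqrt{h^2-4}\right)/2$, and neither is rational. Hence
$$w''=\frac{w'^2}{w}+\Big(w-\frac1w\Big)w'$$
is not a limit of any Painlevé equation, although it has the Painlevé Property and does not contain $z$.

Finally, suppose that only Möbius substitutions are allowed, as in [1]. Normalizing $|P|=1$ shows that every limit then has the form (1). In that form, if the coefficient of $w'^2$ is independent of $z$, then the coefficient of $w'$ is independent of $w$. This excludes $I_5$, and it excludes $I_{14}$ unless $q=r=0$. For (9), the coefficient of $w'$ is
$$\frac{(n+2)a}{n}\,w+b-\frac{(n-2)\delta}{nw}.$$
So $I_6$ is excluded, $I_{24}$ is excluded unless $a=0$, and $I_{27}$ is excluded unless $a=0$ and $n=2$. This proves the assertion of [1] in its own setting, apart from these special members.

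## 9 Conclusion

Up to equivalence, the integrable limits of the Painlevé equations are exactly the equations $w'^2=hP+N$. The diagram of Section 2 decides every arrow leading to them. The reason is the invariant 2-form: together with the Painlevé Property, it forces every limit that does not come from an affine substitution to be trivial. Among Gambier's equations with arbitrary functions, the only nontrivial limits are Darboux transforms of $I_{37}$ and $I_{11}$.

The proofs use the meromorphic dependence on $\epsilon$ through the estimate (5). Substitutions containing factors such as $e^{z/\epsilon}$ are not covered.
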